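\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bB}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\def\div{\operatorname{div}}

\begin{document}

\title{Conservative, entropy stable and positive schemes for ideal MHD without a discrete divergence constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
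\maketitle

\begin{abstract}
The equations of ideal compressible magnetohydrodynamics (MHD) lose their entropy law when the magnetic field is not solenoidal. Schemes that do not enforce this constraint exactly have therefore had to choose between conservation and entropy stability. We show that the choice can be avoided. Adapting the shift of the Lagrange multiplier that underlies the EMAC form of the Navier--Stokes equations, we embed MHD in a Galilean invariant system of nine conservation laws that has a strictly convex entropy and no constraint. On any polyhedral mesh, the explicit Rusanov scheme for this system is conservative, keeps density and pressure positive, and satisfies local entropy inequalities. Its time step does not degenerate at low pressure. For bounded numerical solutions away from vacuum, we prove an error estimate whose Gronwall constant is independent of the cleaning speed, and a theorem of Lax--Wendroff type. We also obtain conservative, entropy stable Galerkin schemes of arbitrary order, which converge for smooth flows without assumptions on the numerical solution.
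\end{abstract}

\section{Introduction}

This paper concerns the discretization of the ideal compressible MHD equations,
\begin{align}
\rho_t+\div(\rho\bu)&=0,\label{mhd1}\\
(\rho\bu)_t+\div\big(\rho\bu\otimes\bu+(p+\tfrac12|\bB|^2)I-\bB\otimes\bB\big)&=0,\\
\bB_t+\div(\bB\otimes\bu-\bu\otimes\bB)&=0,\label{mhd3}\\
E_t+\div\big((E+p+\tfrac12|\bB|^2)\bu-(\bu\cdot\bB)\bB\big)&=0,\label{mhd4}\\
\div\bB&=0,\label{mhd5}
\end{align}
on the unit torus $\Omega$ of dimension $d=2$ or $3$. The unknowns are the density $\rho$, velocity $\bu$, magnetic field $\bB$ and pressure $p$, and $E=\frac12\rho|\bu|^2+\frac12|\bB|^2+p/(\gamma-1)$ with $\gamma>1$.

Many schemes satisfy \eqref{mhd5} only approximately, and so they inherit the behavior of \eqref{mhd1}--\eqref{mhd4} away from the constraint. Let $s=\log(p/\rho^\gamma)$, $S=\rho s$ and $\Theta=p/((\gamma-1)\rho)$. Smooth solutions of \eqref{mhd1}--\eqref{mhd4} obey
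\begin{equation}\label{defect}
S_t+\div(S\bu)=-\Theta^{-1}(\bu\cdot\bB)\div\bB ,
\end{equation}
and the right side has no sign. Godunov \cite{G72} removed it by adding multiples of $\div\bB$ to the equations, and Powell et al.\ \cite{P99} built a widely used method on this form. The added terms are not divergences, and T\'oth \cite{T00} showed that they can produce wrong jumps at shocks. The divergence cleaning method (GLM) of Dedner et al.\ \cite{D02} is conservative, but does not remove the defect in \eqref{defect}.

Work on provable stability has largely accepted the loss of conservation. The entropy stable schemes of \cite{CK16,LSZ18,DWGWB18} contain Godunov's terms, as do the positive schemes on general meshes of \cite{WS19}. Without these terms, Wu \cite{W18} showed that even the Lax--Friedrichs scheme can produce negative pressure unless a discrete divergence vanishes. The other known route is to enforce a discrete constraint exactly. On Cartesian grids this has given conservative schemes that are entropy stable \cite{LGJZ25} or, with an implicit magnetic step, positive \cite{PW24}. On unstructured meshes, the method of \cite{DNT24} is positive, entropy stable and energy conserving, but it is partly implicit and its Lorentz force is not in divergence form. To our knowledge it has remained open whether conservation, entropy stability and positivity can hold together \emph{without} an exact discrete constraint. Behind this lies a question about the equations: is MHD contained in an unconstrained system of Eulerian conservation laws with a convex entropy?

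A similar conflict has been resolved for incompressible flow. When $\div\bu=0$ holds only weakly, the skew-symmetric form of convection restores the energy balance through a term $\frac12(\div\bu)\bu$, and loses momentum. The EMAC form of Charnyi, Heister, Olshanskii and Rebholz \cite{CHOR17} keeps both, by moving a gradient into the Lagrange multiplier. Olshanskii and Rebholz \cite{OR20} found that this also removes all derivatives of the error from the quadratic term of the error equation, so that their Gronwall constant has no explicit dependence on the Reynolds number.

We use this mechanism to answer both questions affirmatively. Shifting the multiplier of \eqref{mhd5} by $\bu\cdot\bB$ leads to a conservative extension of MHD with one extra unknown and a strictly convex entropy (Theorem \ref{structure}). An explicit cell-centered scheme for it is conservative, positive and entropy stable on any polyhedral mesh (Theorem \ref{main}). The cancellation of \cite{OR20} then gives an error estimate whose Gronwall constant is independent of the cleaning speed (Theorem \ref{error}). Enlarged systems have been used before, in elasticity \cite{DST01} and electrodynamics \cite{B04}, to make an entropy convex. Here the entropy is already convex, and the enlargement frees it from the constraint.

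Section 2 introduces the extended system and the schemes. Section 3 shows that the shift is necessary and proves the stability and convergence results. Section 4 works out an example, and Section 5 lists what remains open.

\section{Notation and preliminaries}

Vector fields take values in $\mathbb R^3$, with $\partial_3=0$ if $d=2$. We write $(\div(\bu\otimes\bv))_i=\sum_j\partial_j(u_iv_j)$ and denote the $L^2(\Omega)$ norm by $\|\cdot\|$. For fluxes $f_1,\dots,f_d$ we set $f_\bn=\sum_jn_jf_j$ and $\nabla\phi:f=\sum_j\partial_j\phi\cdot f_j$. A prime denotes the derivative with respect to the state. The constant $c>0$ is the cleaning speed.

\subsection{Flux identities and the shifted multiplier}

With $\hat p=p-\frac12|\bu|^2$, the EMAC momentum flux is $u_j\bu+(\hat p+\frac12|\bu|^2)\be_j$, and the flux in the constraint is $u_j$. These are the derivatives of $u_jp=u_j(\hat p+\frac12|\bu|^2)$ with respect to $\bu$ and $\hat p$. The shift of the pressure thus puts the equations in the gradient form of Godunov \cite{G61}. For MHD we take a multiplier $\psi$ for \eqref{mhd5}, use the potential $B_j\psi$, and regard $\lambda=\psi+\bu\cdot\bB$ as the independent variable. To obtain a hyperbolic system we need an energy whose derivative with respect to a new unknown $\chi$ is $\lambda$.

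Let $\cO$ be the convex set of $q=(\rho,\bm,\bb,\chi,S)\in\mathbb R^9$ with $\rho>4\chi^2$. Define $\bu$ and $\bB$ by
\begin{equation}\label{prim}
\bm=\rho\bu-\chi\bB,\qquad \bb=\bB-\chi\bu ,
\end{equation}
that is, $\bu=(\bm+\chi\bb)/(\rho-\chi^2)$ and $\bB=\bb+\chi\bu$. Set
\begin{gather*}
\xi=\frac{\rho}{\rho-4\chi^2},\qquad g=\tfrac12c^2\chi^2\xi,\qquad \psi=c^2\chi\xi^2,\qquad
\eps=\frac{\rho^\gamma e^{S/\rho}}{\gamma-1},\\
p=(\gamma-1)\eps,\qquad P=p+\tfrac12|\bB|^2+\tfrac12\chi\psi,\qquad
W=\tfrac12\rho|\bu|^2-\chi\,\bu\cdot\bB+\tfrac12|\bB|^2 .
\end{gather*}
The energy is $\cE(q)=W+\eps+g$. The fluxes of $q$ and of $\cE$, and the potential, are
\begin{align}
f_j&=u_jq+\big(0,\ P\be_j-B_j\bB,\ \psi\be_j-B_j\bu,\ B_j,\ 0\big),\label{flux}\\
Q_j&=u_j(\cE+P)+(\psi-\bu\cdot\bB)B_j,\qquad \Phi_j=u_jP+\psi B_j .\nonumber
\end{align}
Since $|\chi|<\sqrt\rho/2$, all vectors $\bv,\bbeta$ satisfy
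\begin{equation}\label{coerc}
\tfrac12\rho|\bv|^2-\chi\,\bv\cdot\bbeta+\tfrac12|\bbeta|^2\ge\tfrac14\big(\rho|\bv|^2+|\bbeta|^2\big).
\end{equation}
It follows from \eqref{prim} that
\begin{equation}\label{dual}
W=\max_{\bu_*,\bB_*}\Big(\bm\cdot\bu_*+\bb\cdot\bB_*-\tfrac12\rho|\bu_*|^2+\chi\,\bu_*\cdot\bB_*-\tfrac12|\bB_*|^2\Big),
\end{equation}
with the maximum attained at $(\bu,\bB)$. Direct calculation gives
\begin{equation}\label{gid}
\begin{gathered}
g=\frac{c^2}{8}\rho(\xi-1)=\frac{c^2\chi^2}{2}+\frac{2c^2\chi^4}{\rho-4\chi^2},\\
\partial_\chi g=\psi,\qquad \rho\,\partial_\rho g+\chi\psi-g=\tfrac12\chi\psi=\xi g .
\end{gathered}
\end{equation}

\begin{Lemma}\label{ident}
The Hessian $\cE''$ is positive definite on $\cO$. The gradient of $\cE$ is $w=(\partial_\rho\cE,\bu,\bB,\lambda,\Theta)$ with $\lambda=\psi+\bu\cdot\bB$, and
\begin{equation}\label{god}
P=w\cdot q-\cE,\qquad d\Phi_j=f_j\cdot dw,\qquad dQ_j=w\cdot df_j .
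\end{equation}
The matrices $\cE''f_j'$ are symmetric.
\end{Lemma}

\begin{proof}
By \eqref{dual}, the gradient of $W$ in $(\rho,\bm,\bb,\chi)$ is $(-\frac12|\bu|^2,\bu,\bB,\bu\cdot\bB)$. This gives $w$. The first identity in \eqref{god} follows from \eqref{dual}, \eqref{gid} and $\rho\,\partial_\rho\eps+S\,\partial_S\eps-\eps=p$. Hence $dP=q\cdot dw$, and
\[
d\Phi_j=u_j\,q\cdot dw+P\,du_j+\psi\,dB_j+B_j(d\lambda-\bB\cdot d\bu-\bu\cdot d\bB)=f_j\cdot dw .
\]
From \eqref{flux} we find $w\cdot f_j-\Phi_j=Q_j$, which gives the third identity. Differentiating it shows that $\cE''f_j'=Q_j''-w\cdot f_j''$ is symmetric.

Let $\delta$ denote the derivative in a direction $\delta q$. Using \eqref{prim},
\begin{align*}
W''(\delta q,\delta q)&=\rho|\delta\bu|^2-2\chi\,\delta\bu\cdot\delta\bB+|\delta\bB|^2,\\
\eps''(\delta q,\delta q)&=\eps\big((\gamma-1)(\delta\rho/\rho)^2+((\gamma-1)\delta\rho/\rho+\delta s)^2\big).
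\end{align*}
So $\cE_0=W+\eps+\frac12\chi^2$ has a positive definite Hessian wherever $\rho>\chi^2$, and the same is true with $\frac12c^2\chi^2$ in place of $\frac12\chi^2$. The function $\chi^4/(\rho-4\chi^2)$ is convex on $\cO$, because $X^2/Z$ is convex, nondecreasing in $X\ge0$ and nonincreasing in $Z>0$. By \eqref{gid}, for $\delta q\ne0$,
\begin{equation}\label{hess}
\cE''(\delta q,\delta q)\ge\cE_0''(\delta q,\delta q)+(c^2-1)(\delta\chi)^2>0. \qedhere
\end{equation}
\end{proof}

\subsection{The extended system and its balance laws}

Across shocks it is energy, not entropy, that is conserved. The map $q\mapsto U=(\rho,\bm,\bb,\chi,E)$ with $E=\cE(q)$ is a diffeomorphism of $\cO$ onto
\[
\cA=\{U:\ \rho>4\chi^2,\ E>W+g\}.
\]
States in $\cA$ have positive density and pressure. The extended system, which we call SHIFT, is $U_t+\div F(U)=0$, or in full
\begin{equation}\label{shift}
\begin{aligned}
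\rho_t+\div(\rho\bu)&=0,\\
\bm_t+\div(\bm\otimes\bu+PI-\bB\otimes\bB)&=0,\\
\bb_t+\div(\bb\otimes\bu-\bu\otimes\bB+\psi I)&=0,\\
\chi_t+\div(\chi\bu+\bB)&=0,\\
E_t+\div\big((E+P)\bu+(\psi-\bu\cdot\bB)\bB\big)&=0.
\end{aligned}
\end{equation}
Table \ref{tab} compares it with the known formulations.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
formulation & conservative & entropy law & Galilean invariant\\ \hline
CONS: \eqref{mhd1}--\eqref{mhd4} & + & & \\
Godunov--Powell \cite{G72,P99} & & + & +\\
GLM \cite{D02} & + & & \\
GLM with Godunov's terms \cite{DWGWB18} & & + & +\\
SHIFT: \eqref{shift} & + & + & +
\end{tabular}
\caption{\label{tab}Properties that hold when $\div\bB\neq0$.}
\end{table}

\begin{Theorem}[Structure of SHIFT]\label{structure}
(i) The set $\cA$ is convex, $\eta(U)=-S$ has a positive definite Hessian on $\cA$, and $\eta'F_j'=(\eta u_j)'$. In particular, \eqref{shift} is symmetrizable hyperbolic.\\
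(ii) The weak solutions of \eqref{shift} with $\chi=0$ are exactly the weak solutions of \eqref{mhd1}--\eqref{mhd5} with $\rho,p>0$, and the entropy inequalities coincide.\\
(iii) The system is Galilean invariant. At $\chi=0$ its speeds in a direction $\bn$ are the seven MHD speeds and $\bu\cdot\bn\pm c$.\\
(iv) Let a discontinuity of \eqref{shift} with normal $\bn$ and speed $\sigma$ have $\chi=0$ on one side and $|\sigma-\bu\cdot\bn|\le c$ on the other. Then $\chi=0$ on both sides, so it satisfies the MHD jump conditions.
\end{Theorem}

\begin{proof}
(i) The set $\cA$ is convex because $W+g$ is. Solving $dE=w\cdot dq$ for $dS$ gives $\eta'=\Theta^{-1}(\partial_\rho\cE,\bu,\bB,\lambda,-1)$. Then $dQ_j=w\cdot df_j$ reads $\eta'\cdot dF_j=d(\eta u_j)$. Differentiating $\cE(q(U))=E$ twice along a line gives $\Theta\,\eta''(\delta U,\delta U)=\cE''(\delta q,\delta q)$. As in Lemma \ref{ident}, $\eta''F_j'$ is symmetric.

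(ii) If $\chi=0$, then $\bm=\rho\bu$, $\bb=\bB$ and $g=\psi=0$. The fourth equation of \eqref{shift} becomes \eqref{mhd5}.

(iii) Under $x\to x+\bv t$ and $\bu\to\bu+\bv$, with $\rho,\bB,\chi,p$ unchanged, the unknowns $\bm,\bb,E$ become $\bm+\rho\bv$, $\bb-\chi\bv$ and $E+\bm\cdot\bv+\frac12\rho|\bv|^2$. The fluxes $F_j-u_jU$ undergo the same linear map, which proves invariance. Write $u_n=\bu\cdot\bn$ and $b_n=\bb\cdot\bn$. The normal fluxes of $b_n$ and $\chi$ are
\[
\chi(c^2\xi^2-u_n^2)\qquad\text{and}\qquad b_n+2\chi u_n .
\]
At $\chi=0$ their linearization involves only $b_n$ and $\chi$, and has eigenvalues $u_n\pm c$. The complementary diagonal block is that of one-dimensional MHD.

(iv) Eliminating the jump of $b_n$ from these two jump conditions gives $\big((\sigma-u_n)^2-c^2\xi^2\big)\chi=0$ on the second side. Since $\xi>1$ when $\chi\ne0$, we get $\chi=0$.
\end{proof}

\subsection{Finite volume and Galerkin formulations}

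For $U_1,U_2\in\cA$ define
\begin{equation}\label{speed}
A^2=\frac{\max(E_1,E_2)}{\min(\rho_1,\rho_2)},\qquad \xi_+=\max(\xi_1,\xi_2),\qquad
\Lambda(U_1,U_2)=\xi_+A+\xi_+^{3/2}c .
\end{equation}
We use the Rusanov flux
\[
\widehat F(U_1,U_2,\bn)=\tfrac12\big(F_\bn(U_1)+F_\bn(U_2)\big)-\tfrac\alpha2(U_2-U_1),\qquad \alpha\ge C_\gamma\Lambda(U_1,U_2),
\]
where $C_\gamma$ depends only on $\gamma$ and is fixed in Lemma \ref{two}.

Partition $\Omega$ into finitely many polyhedral cells $K$ of diameter at most $h\le1$. Neighbors $K,L$ share a flat face $\Gamma_{KL}$, with normal $\bn_{KL}$ pointing out of $K$ and speed $\alpha_{KL}=\alpha_{LK}$. The finite volume scheme is
\begin{equation}\label{fv}
U_K^{n+1}=U_K^n-\frac{\tau_n}{|K|}\sum_L|\Gamma_{KL}|\,\widehat F(U_K^n,U_L^n,\bn_{KL}),
\end{equation}
where $\tau_n=t_{n+1}-t_n$ satisfies
\begin{equation}\label{cfl}
\sum_L\omega_{KL}\le\frac12,\qquad \omega_{KL}:=\frac{\tau_n|\Gamma_{KL}|\alpha_{KL}}{|K|}.
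\end{equation}
We write $U_h^n$ for the piecewise constant function, and $U_h(t)=U_h^n$ on $[t_n,t_{n+1})$.

For higher order we discretize the entropy variables $V=\eta'(U)$, following \cite{HFM86}. The map $\eta'$ is a diffeomorphism of $\cA$ onto an open set. On a simplicial mesh, find $V_h(t)$ with values in $\eta'(\cA)$, a polynomial of degree at most $k$ on each cell, such that $U_h=U(V_h)$ satisfies
\begin{equation}\label{dg}
\int_K\partial_tU_h\cdot\phi-\int_K\nabla\phi:F(U_h)+\int_{\partial K}\widehat F(U_h^{\rm in},U_h^{\rm out},\bn)\cdot\phi=0
\end{equation}
for all cells $K$ and all polynomials $\phi$ of degree at most $k$. Here $\alpha=C_\gamma\Lambda$ at each point of a face.

\section{Stability and error analysis}

We first show that the two unusual features of SHIFT, the cross term in the energy and the restriction on $\chi$, cannot be dispensed with. We then turn to the schemes.

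\subsection{Restrictions that an entropy places on any extension}

Consider any system $q_t+\div f^*(q)=0$ with smooth fluxes, on an open convex set containing $\{\chi=0,\ \rho>0\}$. We say that it extends MHD if $f^*=f$ at $\chi=0$. This means that eight of its equations reduce to the MHD equations and the remaining one reduces to \eqref{mhd5}.

\begin{Proposition}\label{nec}
Suppose such an extension has a smooth energy $\cE^*$ with fluxes $Q_j^*$, so that $dQ_j^*=(\cE^*)'\cdot df_j^*$, and that $\cE^*$ is the MHD energy at $\chi=0$. Then $\partial_\chi\cE^*-\bu\cdot\bB$ is constant on $\{\chi=0,\ \rho>0\}$. If $\cE^*$ is convex, then $\chi^2\le\rho$ on its whole domain.
\end{Proposition}

In particular, adding a multiple of $\chi^2$ to the MHD energy can never be enough.

\begin{proof}
Restrict the identities for $dQ_j^*$ and $dQ_j$ to $\chi=0$ and subtract. With $z=\partial_\chi\cE^*-\bu\cdot\bB$, the forms $z\,db_1$ and $z\,db_2$ are exact. Thus $dz\wedge db_1=dz\wedge db_2=0$, and $dz=0$.

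If $\cE^*$ is convex, it lies above its tangent plane at each point $(1,\bu_*,\bB_*,0,0)$. At a given $q$, the value of this plane is the expression maximized in \eqref{dual}, plus terms independent of $\bu_*$ and $\bB_*$. That expression is unbounded above if $\chi^2>\rho$.
\end{proof}

\subsection{Conservation, positivity and entropy stability}

\begin{Theorem}[Stability of SHIFT]\label{main}
Let $U_K^n\in\cA$ for all $K$, and let \eqref{cfl} hold. Then \eqref{fv} has the following properties.\\
(i) It conserves $\rho,\bm,\bb,\chi$ and $E$ locally, and $U_K^{n+1}\in\cA$.\\
(ii) $s_K^{n+1}$ is at least the minimum of $s^n$ over $K$ and its neighbors.\\
(iii) For every concave nondecreasing $\varphi$, the quantity $Z=\rho\varphi(s)$ satisfies
\[
Z_K^{n+1}\ge Z_K^n-\frac{\tau_n}{|K|}\sum_L|\Gamma_{KL}|\Big(\tfrac12(Z_K^n\bu_K^n+Z_L^n\bu_L^n)\cdot\bn_{KL}-\tfrac{\alpha_{KL}}2(Z_L^n-Z_K^n)\Big).
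\]
(iv) Suppose that at each step all $\alpha_{KL}$ equal the maximum of $C_\gamma\Lambda$ over the faces, and that $\tau_n$ is the largest step allowed by \eqref{cfl}. Then $\inf_n\tau_n>0$, so the scheme reaches every final time.
\end{Theorem}

\begin{remark}
Nothing is assumed about the divergence of the discrete field or the shape of the cells. By \eqref{gid} and $g\le E$,
\begin{equation}\label{xibound}
\xi_+\le1+8A^2/c^2 .
\end{equation}
Hence $\Lambda$ is bounded in terms of $A$ and $c$ alone, and $\Lambda\le36c$ when $c\ge A$. In particular the time step does not degenerate as $p\to0$.
\end{remark}

As in \cite{HLL83,GP16}, we write the scheme as an average of intermediate states. Set
\[
\bar U=\frac{U_1+U_2}2-\frac{F_\bn(U_2)-F_\bn(U_1)}{2\alpha},\qquad
\bar q=\frac{q_1+q_2}2-\frac{f_\bn(q_2)-f_\bn(q_1)}{2\alpha}.
\]
The first eight components of $\bar U$ and $\bar q$ agree, and we denote the last ones by $\bar E$ and $\bar S$. Let $\kappa_1=1$, $\kappa_2=-1$ and $\theta_i=\frac12+\kappa_i\bu_i\cdot\bn/(2\alpha)$. With a subscript $n$ for normal components, \eqref{flux} gives
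\begin{equation}\label{bar}
\bar q=\sum_i\theta_iq_i+\sum_i\frac{\kappa_i}{2\alpha}\big(0,\ P_i\bn-B_{in}\bB_i,\ \psi_i\bn-B_{in}\bu_i,\ B_{in},\ 0\big).
\end{equation}
The next lemma is the main estimate. The use of the free vectors in \eqref{dual} follows Wu \cite{W18}.

\begin{Lemma}\label{two}
There is $C_\gamma\ge4$, depending only on $\gamma$, such that for all $U_1,U_2\in\cA$, unit vectors $\bn$ and $\alpha\ge C_\gamma\Lambda(U_1,U_2)$,
\[
\tfrac14\le\theta_i\le\tfrac34,\qquad \bar q\in\cO,\qquad \cE(\bar q)\le\bar E\le2\max(E_1,E_2).
\]
Consequently $\bar U\in\cA$ and $S(\bar U)\ge\bar S$.
\end{Lemma}

\begin{proof}
Constants in this proof depend only on $\gamma$. Put $\delta=\Lambda/\alpha\le\frac14$ and $E_+=\max E_i$, so that $E_+\le A^2\rho_i$ for both $i$. From \eqref{coerc}, \eqref{gid} and $\psi^2=2c^2\xi^3g$,
\begin{equation}\label{basic}
\rho_i|\bu_i|^2+|\bB_i|^2\le4E_+,\quad |\bu_i|\le2A,\quad P_i\le C\xi_+E_+,\quad |\psi_i|\le C\Lambda\sqrt{E_+}.
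\end{equation}
This gives the bounds on $\theta_i$. It also gives $|Q_\bn(q_i)|\le C\Lambda E_+$, so $\bar E\le2E_+$ for small $\delta$. The rest of the proof has three steps.

\emph{Step 1: the internal energy.} Write $z=(\rho,\chi,S)$ and $G(z)=\eps+g$, a convex function, and set $\pi_i=p_i+\frac12\chi_i\psi_i$. Let $\bu_*,\bB_*$ be any vectors with
\begin{equation}\label{star}
|\bu_*|\le C_1A,\qquad |\bB_*|\le C_1\sqrt{E_+},
\end{equation}
where $C_1$ is fixed in Step 2. Define
\begin{gather*}
\bv_i=\bu_i-\bu_*,\qquad \bbeta_i=\bB_i-\bB_*,\qquad N=\sum_i\big(\rho_i|\bv_i|^2+|\bbeta_i|^2\big),\\
a_i=-\frac{\kappa_iv_{in}}{2\alpha\theta_i},\qquad r_i=\frac{\kappa_i\beta_{in}}{2\alpha\theta_i\sqrt{\rho_i}},\qquad
z_i(a,r)=\frac{(\rho_i,\ \chi_i+\sqrt{\rho_i}\,r,\ S_i)}{1+a}.
\end{gather*}
Then $|a_i|+|r_i|\le CA/\alpha\le C\delta/\xi_+$. At $z_i(a,r)$ the ratio $\chi/\sqrt\rho$ equals $Y=(\chi_i/\sqrt{\rho_i}+r)/\sqrt{1+a}$. For small $\delta$ we therefore have $1-4Y^2\ge1/(2\xi_+)$ on the segment from $(0,0)$ to $(a_i,r_i)$. On this segment the function
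\[
(1+a)\,G(z_i(a,r))=\eps_i(1+a)^{1-\gamma}+\frac{c^2\rho_i}{8}\Big(\frac1{1-4Y^2}-1\Big)
\]
has second derivatives bounded by $C(\eps_i+c^2\rho_i\xi_+^3)\le C\rho_i\Lambda^2$. Its gradient at the origin is $(-\pi_i,\sqrt{\rho_i}\,\psi_i)$.

The weights $\theta_i(1+a_i)=\frac12+\kappa_iu_{*n}/(2\alpha)$ are positive and sum to one. By \eqref{bar} and $\kappa_1+\kappa_2=0$,
\[
\bar z=\sum_i\theta_i(1+a_i)\,z_i(a_i,r_i).
\]
By convexity $\bar\rho>4\bar\chi^2$. Jensen's inequality and Taylor's formula give
\begin{equation}\label{step1}
G(\bar z)\le\sum_i\Big(\theta_iG(z_i)+\frac{\kappa_i}{2\alpha}\big(\pi_iv_{in}+\psi_i\beta_{in}\big)\Big)+C\delta^2N .
\end{equation}

\emph{Step 2: the choice of $\bu_*,\bB_*$.} Step 1 with $\bu_*=\bB_*=0$ shows that $\bar q\in\cO$. From now on let $\bu_*,\bB_*$ be the vectors that \eqref{prim} assigns to $\bar q$. By \eqref{basic}, $|\bm_i|\le3\sqrt{\rho_iE_+}$ and $|\bb_i|\le3\sqrt{E_+}$, and
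\[
|P_i\bn-B_{in}\bB_i|\le C\Lambda\sqrt{\rho_iE_+},\qquad |\psi_i\bn-B_{in}\bu_i|\le C\Lambda\sqrt{E_+}.
\]
Also $\bar\rho\ge\frac14\max\rho_i$. Using $2W(\bar q)=\bar\bm\cdot\bu_*+\bar\bb\cdot\bB_*$, \eqref{coerc} and \eqref{bar}, we obtain
\[
\bar\rho|\bu_*|^2+|\bB_*|^2\le4\big(|\bar\bm|^2/\bar\rho+|\bar\bb|^2\big)\le CE_+ .
\]
The last constant uses only $\delta\le\frac14$. It determines $C_1$, and \eqref{star} holds.

\emph{Step 3: the total energy.} Consider the affine function
\[
\ell(U)=E-\bm\cdot\bu_*-\bb\cdot\bB_*+\tfrac12\rho|\bu_*|^2-\chi\,\bu_*\cdot\bB_*+\tfrac12|\bB_*|^2,
\]
with linear part $\ell_0$. By \eqref{dual}, $\ell(\bar U)=\bar E-W(\bar q)$. By \eqref{prim},
\[
\ell(U_i)=G(z_i)+\tfrac12\rho_i|\bv_i|^2-\chi_i\,\bv_i\cdot\bbeta_i+\tfrac12|\bbeta_i|^2 .
\]
From \eqref{shift} we compute
\begin{equation}\label{cancel}
\ell_0(F_\bn(U_i))=u_{in}\big(\ell(U_i)-\tfrac12|\bB_*|^2\big)+P_iv_{in}+\psi_i\beta_{in}-B_{in}\,\bv_i\cdot\bbeta_i .
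\end{equation}
Here the flux of $\chi$ contributes $-B_{in}\bu_*\cdot\bB_*$, which is the term that completes the product $\bv_i\cdot\bbeta_i$. Now $\sum_i\kappa_iu_{in}=\sum_i\kappa_iv_{in}$ and $P_i-\frac12|\bB_*|^2=\pi_i+\frac12(\bB_i+\bB_*)\cdot\bbeta_i$. Hence
\begin{align*}
\ell(\bar U)={}&\sum_i\Big(\theta_i\ell(U_i)+\frac{\kappa_i}{2\alpha}\big(\pi_iv_{in}+\psi_i\beta_{in}\big)\Big)\\
&+\sum_i\frac{\kappa_i}{2\alpha}\Big(\tfrac12(\bB_i+\bB_*)\cdot\bbeta_i\,v_{in}-B_{in}\,\bv_i\cdot\bbeta_i\Big).
\end{align*}
The second sum is at most $C\delta N$ in modulus, since $|\bB_i|+|\bB_*|\le CA\sqrt{\rho_i}$. With \eqref{coerc} and \eqref{step1} we conclude that
\[
\bar E-W(\bar q)\ge G(\bar z)+\big(\tfrac1{16}-C\delta\big)N .
\]
For small $\delta$ this gives $\bar E\ge\cE(\bar q)$. The last assertion follows because $\eps$ is positive and increasing in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
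Conservation holds because the flux changes sign when $K$ and $L$ are exchanged. Let $\bar U_{KL}=\bar U_{LK}$ and $\bar q_{KL}=\bar q_{LK}$ be the intermediate states on $\Gamma_{KL}$. We have $\widehat F=F_\bn(U_K^n)-\alpha_{KL}(\bar U_{KL}-U_K^n)$ and $\sum_L|\Gamma_{KL}|\bn_{KL}=0$. With $\omega_K=1-\sum_L\omega_{KL}\ge\frac12$, this gives the first formula below, and we take the second as a definition:
\begin{equation}\label{convex}
U_K^{n+1}=\omega_KU_K^n+\sum_L\omega_{KL}\bar U_{KL},\qquad
\hat q_K:=\omega_Kq_K^n+\sum_L\omega_{KL}\bar q_{KL}.
\end{equation}
By Lemma \ref{two} and convexity, $\hat q_K\in\cO$ and $\cE(\hat q_K)\le E_K^{n+1}$. The two vectors in \eqref{convex} share their first eight components. Hence $U_K^{n+1}\in\cA$ and $S_K^{n+1}\ge\hat S_K$.

By \eqref{bar} there are weights $\nu_J\ge0$, indexed by $K$ and its neighbors, such that $\rho_K^{n+1}=\sum_J\nu_J\rho_J^n$ and $\hat S_K=\sum_J\nu_J\rho_J^ns_J^n$. So $s_K^{n+1}$ is at least a weighted mean of the $s_J^n$, which is (ii). The right side in (iii) equals $\sum_J\nu_J\rho_J^n\varphi(s_J^n)$, and (iii) follows from Jensen's inequality.

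In (iv), the $\omega_{KL}$ are positive and independent of $n$, and
\[
\rho_K^{n+1}\ge\tfrac12\rho_K^n+\tfrac14\sum_L\omega_{KL}\rho_L^n .
\]
The mesh is connected, so there are $n_0$ and $\delta_0>0$ with $\min_K\rho_K^{n+n_0}\ge\delta_0\max_K\rho_K^n$ for all $n$. Conservation of mass gives $\inf_{n,K}\rho_K^n>0$, and conservation of energy gives $\sup_{n,K}E_K^n<\infty$. By \eqref{speed} and \eqref{xibound}, $\Lambda$ stays bounded.
\end{proof}

\begin{remark}
We have not optimized $C_\gamma$, and an implementation need not know it. Parts (i)--(iii) use only $\theta_i\ge0$, $\bar q\in\cO$ and $\cE(\bar q)\le\bar E$. These can be tested in closed form on each face, and Lemma \ref{two} guarantees that doubling $\alpha$ until they hold will terminate.
\end{remark}

\subsection{An error estimate with $c$-independent Gronwall constant}

In this subsection and the next, $c\ge1$ and the time levels cover $[0,T]$. The values $U_K^0$ are cell averages of MHD data $U_0$ with $\chi=0$, $\div\bB=0$, $\rho\ge1/M$, $E\le M$ and $s\ge-M$. We assume
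\begin{equation}\label{H}
\rho_K^n\ge1/M,\qquad E_K^n\le M,\qquad \alpha_{KL}\le Mc,\qquad h\sum_K|\partial K|\le M .
\end{equation}
The first two bounds are a hypothesis on the computed solution, customary also for the Euler equations \cite{LSY22}. They imply $\Lambda\le Cc$, so the third bound (with a larger $M$) only excludes needlessly large speeds. The letter $C$ now denotes constants that depend only on $M$ and $\gamma$.

\begin{Theorem}[Convergence of SHIFT]\label{error}
Let $\tilde U$ be a Lipschitz solution of \eqref{mhd1}--\eqref{mhd5} on $[0,T]$ with data $U_0$, obeying the same bounds as $U_0$ and extended by $\chi=0$. Under \eqref{H}, for $t_n\le T$,
\[
\|U_h^n-\tilde U(t_n)\|^2+c^2\|\chi_h^n\|^2\le C'\,c\,h\,\exp\big(C\|\nabla\tilde U\|_{L^1(0,T;L^\infty)}\big).
\]
The constant $C'$ depends only on $M$, $\gamma$, $T$ and the Lipschitz constant of $\tilde U$.
\end{Theorem}

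\begin{remark}
For fixed $c$ the rate is $h^{1/2}$, the usual one for first order schemes on general meshes. The argument is the relative energy method \cite{D79,FN12}, applied to finite volumes in \cite{JR06,CMS16,LSY22}. Those discrete results need an entropy valid for all states, which CONS lacks. As in \cite{OR20}, no derivative of the error appears in the quadratic term \eqref{rel}, so no control of the discrete divergence is needed.
\end{remark}

Write $|q|_c^2=|(\rho,\bm,\bb,S)|^2+c^2\chi^2$, and consider the convex set
\[
\cD=\{q\in\cO:\ \rho\ge1/(2M),\ S\ge-M\rho,\ \cE(q)\le2M\}.
\]
Since $S$ is concave in $U$, we have $s_K^0\ge-M$. By Theorem \ref{main} and Lemma \ref{two}, $\cD$ contains all $q_K^n$, $\bar q_{KL}$ and $\hat q_K$. On $\cD$ the quantities $\rho^{\pm1}$, $\Theta^{\pm1}$, $s$, $\bu$, $\bB$, $\xi$ and $\zeta=c\chi$ are bounded by $C$. Moreover,
\begin{equation}\label{unif}
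\begin{gathered}
C^{-1}|\delta q|_c^2\le\cE''(\delta q,\delta q)\le C|\delta q|_c^2,\qquad |f_j''(\delta q,\delta q)|\le C|\delta q|_c^2,\\
|\cE'\delta q|+c^{-1}|Q_j'\delta q|\le C|\delta q|_c .
\end{gathered}
\end{equation}
The lower bound follows from \eqref{hess}, because $\cD$ lies in a compact subset of $\{\rho>\chi^2\}$ that is independent of $c$. For the upper bounds, note that $c$ enters only through
\[
g=\tfrac12\zeta^2\xi,\qquad \chi\psi=\zeta^2\xi^2,\qquad \psi=c\zeta+\frac{4\zeta^3\xi(\xi+1)}{c\rho}.
\]
Apart from the linear term $c\zeta$, these have bounded first and second derivatives in $(\rho,\zeta)$.

\begin{Lemma}\label{weak}
Let $\cP^n=S_h^{n+1}-\hat S_h\ge0$ be the entropy produced in step $n$. Then $\sum_n\int_\Omega\cP^n\le C$. For Lipschitz $\phi(t,x)\in\mathbb R^9$ with last component $\phi^S$,
\begin{multline}\label{wf}
\int_\Omega\phi(t_{n+1})\cdot q_h^{n+1}-\int_\Omega\phi(t_n)\cdot q_h^n\\
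=\int_{t_n}^{t_{n+1}}\!\!\int_\Omega\big(\phi_t\cdot q_h^n+\nabla\phi:f(q_h^n)\big)+\int_\Omega\phi^S(t_{n+1})\cP^n+r^n,
\end{multline}
where $|r^n|\le C\operatorname{Lip}(\phi)\big(\tau_nch\int_\Omega\cP^n\big)^{1/2}$. The same holds for $(E,Q)$ in place of $(q,f)$, without the term containing $\phi^S$.
\end{Lemma}

\begin{proof}
The update $q_h^n\mapsto\hat q_h$ is conservative, so $\int\cP^n=\int(S_h^{n+1}-S_h^n)$ and the sum telescopes. Strong convexity in \eqref{convex}, with $\omega_K\ge\frac12$, gives
\[
\cE(q_K^{n+1})-\cE(\hat q_K)\ge C^{-1}\sum_L\omega_{KL}|\bar q_{KL}-q_K^n|_c^2 .
\]
The left side is at most $C\cP_K^n$, since $\partial_S\cE=\Theta\le C$ on $\cD$. Therefore
\begin{equation}\label{bv}
\tau_n\sum_K\sum_L|\Gamma_{KL}|\alpha_{KL}|\bar q_{KL}-q_K^n|_c^2\le C\int_\Omega\cP^n .
\end{equation}
Let $\phi_K$ be the mean of $\phi(t_{n+1})$ on $K$, and $\phi_{KL}$ the mean of $\phi$ on $(t_n,t_{n+1})\times\Gamma_{KL}$. From \eqref{cfl}, $\alpha_{KL}\ge1$ and $|K|\le h|\partial K|$ we get $\tau_n\le h$. Thus $|\phi_K-\phi_{KL}|\le2h\operatorname{Lip}(\phi)$. By \eqref{convex},
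\[
\int_\Omega\phi(t_{n+1})\cdot(\hat q_h-q_h^n)=\tau_n\sum_K\sum_L|\Gamma_{KL}|\,\phi_K\cdot\alpha_{KL}(\bar q_{KL}-q_K^n).
\]
Replace $\phi_K$ by $\phi_{KL}$ and call the difference $r^n$. Its bound follows from the Cauchy--Schwarz inequality, \eqref{H} and \eqref{bv}. The vector $\alpha_{KL}(\bar q_{KL}-q_K^n)$ is $f_{\bn_{KL}}(q_K^n)$ minus a flux that is antisymmetric in $K,L$. These fluxes cancel in the sum, and the divergence theorem turns the rest into $\iint\nabla\phi:f(q_h^n)$. This proves \eqref{wf}.

For the energy we argue in the same way. By \eqref{unif} and $\alpha_{KL}\ge c$,
\[
|\bar E_{KL}-E_K^n|\le C|q_L^n-q_K^n|_c\le C\big(|\bar q_{KL}-q_K^n|_c+|\bar q_{KL}-q_L^n|_c\big),
\]
so \eqref{bv} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{error}]
Let $\tilde q=q(\tilde U)$ and $\tilde w=\cE'(\tilde q)$. Neither depends on $c$, and $|\nabla\tilde w|\le C|\nabla\tilde U|$. By Theorem \ref{structure}, $\tilde q_t+\div f(\tilde q)=0$. The symmetry of $\cE''f_j'$ then gives $\tilde w_t=-\sum_jf_j'(\tilde q)^T\partial_j\tilde w$. By \eqref{god},
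\[
P(\tilde q)_t=\tilde q\cdot\tilde w_t,\qquad \int_\Omega\nabla\tilde w:f(\tilde q)=\int_\Omega\div\Phi(\tilde q)=0 .
\]
With $\tilde q,\tilde w$ taken at $t_n$, define
\[
\cR^n=\int_\Omega\cE(q_h^n)-\cE(\tilde q)-\tilde w\cdot(q_h^n-\tilde q)=\int_\Omega E_h^n-\tilde w\cdot q_h^n+P(\tilde q).
\]
By \eqref{unif}, $\cR^n$ is equivalent to $\int|q_h^n-\tilde q(t_n)|_c^2$, and it controls the left side of the claimed estimate. Total energy is conserved. So \eqref{wf} with $\phi=\tilde w$ and the identities above give
\begin{multline}\label{rel}
\cR^{n+1}-\cR^n=-\int_{t_n}^{t_{n+1}}\!\!\int_\Omega\nabla\tilde w:\big(f(q_h^n)-f(\tilde q)-f'(\tilde q)(q_h^n-\tilde q)\big)\\
-\int_\Omega\tilde\Theta(t_{n+1})\cP^n-r^n .
\end{multline}
Since $\tilde\Theta\ge C^{-1}$, Young's inequality bounds the sum of the last two terms by $C'\tau_nch$. By \eqref{unif}, the first term is at most $CL_n(\cR^n+C'\tau_n^2)$, where $L_n=\int_{t_n}^{t_{n+1}}\|\nabla\tilde U\|_{L^\infty}$. Hence
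\[
\cR^{n+1}\le(1+CL_n)\cR^n+C'\tau_nch .
\]
Since $\cR^0\le C'h^2$, the discrete Gronwall inequality finishes the proof.
\end{proof}

\subsection{Limits that contain shocks}

Conservation is wanted because it gives the correct weak limits. The next result shows that this benefit survives the introduction of $\chi$, provided that $c$ grows under refinement, however slowly.

\begin{Theorem}\label{lw}
Let $h\to0$, $c\to\infty$ and $ch\to0$, with \eqref{H} holding uniformly. Suppose that $(\rho_h,\bm_h,\bb_h,E_h)$ and $c\chi_h$ converge almost everywhere on $(0,T)\times\Omega$.\\
(i) The limit of $c\chi_h$ is zero. The remaining limits solve \eqref{mhd1}--\eqref{mhd3} and \eqref{mhd5} weakly with data $U_0$, conserve total energy, and satisfy $S_t+\div(S\bu)\ge0$.\\
(ii) If in addition $\psi_h$ is bounded in $L^2((0,T)\times\Omega)$, for instance if the fluxes $F(U_h)$ are bounded, then \eqref{mhd4} holds too. The limit is then an entropy solution of ideal MHD.
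\end{Theorem}

\begin{proof}
By Lemma \ref{weak}, $\sum_n|r^n|\le C\operatorname{Lip}(\phi)(Tch)^{1/2}\to0$. Since $c\chi_h$ is bounded, $\chi_h\to0$ and $\xi_h\to1$ uniformly. Thus $\bu_h\to\bm/\rho$, $\bB_h\to\bb$ and $\psi_h/c\to\zeta:=\lim c\chi_h$, boundedly and almost everywhere.

Divide the $\bb$-equation in \eqref{wf} by $c$ and pass to the limit. This gives $\nabla\zeta=0$. Conservation gives $\int_\Omega\chi_h=0$, so $\zeta=0$. Hence $g_h\to0$ and $\chi_h\psi_h\to0$, and $p_h,S_h$ tend to the MHD pressure and entropy of the limit. The equations for $\rho$ and $\bm$, the total energy, and the entropy inequality now pass to the limit. The $\chi$-equation gives $\div\bB=0$.

In the $\bb$-equation, $\psi_h$ drops out for solenoidal test functions, which gives \eqref{mhd3} for these. For gradient test functions, \eqref{mhd3} holds because $\bB$ and $\bB_0$ are solenoidal and the flux is antisymmetric. This proves (i).

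For (ii), take a subsequence with $\psi_h\rightharpoonup\psi$ in $L^2$. Comparing the limit of the $\bb$-equation with \eqref{mhd3} shows that $\nabla\psi=0$. The extra energy flux $\psi_h\bB_h$ converges in distributions to $\psi\bB$, whose divergence vanishes.
\end{proof}

\subsection{Schemes of arbitrary order}

We now fix $c>0$ and consider \eqref{dg} on conforming, shape regular, quasi-uniform simplicial meshes. Let $I_h$ be the continuous Lagrange interpolant of degree $k$. Hypothesis \eqref{H} is not used here.

\begin{Theorem}[Convergence of the Galerkin scheme]\label{high}
(i) Every solution of \eqref{dg} is locally conservative and satisfies
\[
\frac{d}{dt}\int_K\eta(U_h)+\int_{\partial K}\widehat\eta\le0,
\]
where $\widehat\eta$ is the Rusanov flux of the pair $(\eta,\eta\bu)$.\\
(ii) Let $k\ge2$, and let $\tilde U\in C^{k+1}([0,T]\times\Omega)$ solve \eqref{mhd1}--\eqref{mhd5} with $\rho,p>0$. Put $\tilde V=\eta'(\tilde U)$ and $V_h(0)=I_h\tilde V(0)$. For small $h$, the solution of \eqref{dg} exists on $[0,T]$ with values in $\cA$, and $\max_{t\le T}\|U_h-\tilde U\|\le Ch^k$ with $C$ independent of $h$.
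\end{Theorem}

\begin{proof}
Constant test functions give conservation. By Theorem \ref{structure}, $\Psi_j=V\cdot F_j-\eta u_j$ satisfies $d\Psi_j=F_j\cdot dV$. Taking $\phi=V_h$ therefore gives $\frac d{dt}\int_K\eta+\int_{\partial K}(V_h\cdot\widehat F-\Psi_\bn)=0$. With interior traces, convexity and Lemma \ref{two} yield
\[
V_h\cdot\widehat F-\Psi_\bn=\eta u_n-\alpha V_h\cdot(\bar U-U_h)\ge\eta u_n-\alpha\big(\eta(\bar U)-\eta\big)\ge\eta u_n+\alpha(\bar S+\eta)=\widehat\eta .
\]
This proves (i).

For (ii), choose $\delta>0$ so that the closed $\delta$-neighborhood of the range of $\tilde V$ lies in $\eta'(\cA)$. The mass matrix of \eqref{dg} is positive definite and $\Lambda$ is locally Lipschitz. So the solution can be continued as long as $\|V_h-\tilde V\|_{L^\infty}\le\delta$, and we work on that interval. Let $\tilde V_h=I_h\tilde V$ and $\tilde U_h=U(\tilde V_h)$. Interpolation estimates show that $R=\partial_t\tilde U_h+\div F(\tilde U_h)$ satisfies $\|R\|\le Ch^k$. The relative entropy
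\[
H=\int_\Omega\eta(U_h)-\eta(\tilde U_h)-\tilde V_h\cdot(U_h-\tilde U_h)
\]
is equivalent to $\|U_h-\tilde U_h\|^2$ and to $\|V_h-\tilde V_h\|^2$.

Take $\phi=\tilde V_h$ in \eqref{dg}. The face terms cancel because $\tilde V_h$ is continuous. We also have $\int\nabla\tilde V_h:F(\tilde U_h)=0$ and $\partial_t\tilde V_h=\eta''(\tilde U_h)R-\sum_jF_j'(\tilde U_h)^T\partial_j\tilde V_h$. Together with (i), these give
\begin{align*}
\frac{dH}{dt}\le{}&-\int_\Omega\nabla\tilde V_h:\big(F(U_h)-F(\tilde U_h)-F'(\tilde U_h)(U_h-\tilde U_h)\big)\\
&-\int_\Omega\eta''(\tilde U_h)R\cdot(U_h-\tilde U_h)\ \le\ CH+Ch^{2k}.
\end{align*}
Since $H(0)=0$, we get $H\le Ch^{2k}$. The inverse inequality gives $\|V_h-\tilde V\|_{L^\infty}\le Ch^{k-d/2}\le\delta/2$ for small $h$. Hence the interval is all of $[0,T]$.
\end{proof}

\section{An example}

One time step, computed by hand, shows the effect of the shift. On a Cartesian grid take data that jump across a plane with normal $\be_1$:
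\[
\rho=1,\quad \bu=\be_1,\quad \eps=\eps_0,\quad \chi=0,\quad \bB_1=(1-j)\be_1,\quad \bB_2=(1+j)\be_1 .
\]
The number $j>0$ measures the divergence error. For CONS, GLM and SHIFT alike, the intermediate state has
\[
\bar\rho=1,\qquad \bar\bm=(1+j/\alpha)\be_1,\qquad \bar\bb=\be_1,\qquad \bar E=\eps_0+1+\tfrac12j^2 .
\]
The cell to the left of the jump is updated to $(1-\omega)U_1+\omega\bar U$, where $\omega$ is the weight in \eqref{cfl}.

For CONS and GLM the new internal energy in this cell is
\[
\eps_0-\omega j\Big(\frac1\alpha-j\Big)-\frac{\omega^2j^2}{2}\Big(1+\frac1{\alpha^2}\Big).
\]
Whatever $\alpha$ and $\omega$ are, the choice $j=1/(2\alpha)$ lowers the specific entropy. It makes the pressure negative if $\eps_0\le\omega/(4\alpha^2)$. This is an instance of the failure found in \cite{W18}, and it comes from the term linear in $j$.

For SHIFT we have in addition $\bar\chi=-j/\alpha$. The internal energy of $\bar U$ is
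\[
\eps_0+\frac{j^2}{2}-\frac{j^2}{2\alpha^2}\Big(\frac1{1-\bar\chi^2}+\frac{c^2}{1-4\bar\chi^2}\Big).
\]
There is no linear term, and the value is at least $\eps_0$ as soon as $\alpha^2\ge1+c^2+4j^2$. The same holds in the updated cell, because $E-W-g$ is concave. All three schemes compute the same $\rho,\bm,\bb,E$ in this step. They differ in how the pressure is recovered from these values.

\section{Conclusions}

Shifting the multiplier of the divergence constraint, as the EMAC formulation does for the pressure, embeds ideal MHD in an unconstrained system of conservation laws with a strictly convex entropy. As a result, an explicit scheme on an arbitrary mesh can be conservative, positive and entropy stable at once, with no staggering, projection or source terms.

Several questions remain. For fixed $c$, we have not shown that every weak solution of \eqref{shift} with MHD data keeps $\chi=0$, which is why Theorem \ref{lw} lets $c$ grow. Theorems \ref{error} and \ref{lw} assume \eqref{H}. For rough data, positivity is proved only for the first order scheme. Unlike EMAC, SHIFT has a nonsymmetric momentum flux when $\chi\ne0$, so we make no claim about angular momentum. Finally, we have reported no simulations, and the best choice of $c$ in practice has still to be studied.

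\end{document}
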